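\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Fully nonlinear equations with a potential well]{Existence of positive solutions to fully nonlinear equations with a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions, vanishing at infinity, of
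\[
-\cM^\pm_{\lambda,\Lambda}(D^2u)+V(x)u=f(u)\quad\text{in }\RN,
\]
where $\cM^\pm_{\lambda,\Lambda}$ are the Pucci operators. For $N=1$ and $f(s)=o(s)$ at $0$, we show that every bounded potential well with positive principal eigenvalue carries a solution as soon as the problem at infinity has one. This removes from a theorem of Felmer and Ikoma the monotonicity and the rate of convergence of $V$, and all global conditions on $f$. For $N\ge2$, where no variational structure is available, we prove existence for subcritical $f$ and nonsymmetric potentials, including all wells with the exponential rate of Felmer and Ikoma.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq:P}
-\cM(D^2u)+V(x)u=f(u)\quad\text{in }\RN,\qquad u>0\quad\text{in }\RN,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
Here $0<\lambda\le\Lambda$, and $\cM$ is either of the Pucci operators
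\[
\cM^+(X):=\max_{\lambda\Id\le a\le\Lambda\Id}\tr(aX),\qquad
\cM^-(X):=\min_{\lambda\Id\le a\le\Lambda\Id}\tr(aX).
\]
We are mainly interested in potential wells, that is, $V\le V_\infty:=\lim_{|x|\to\infty}V(x)$.

When $\lambda=\Lambda$ and $f$ is a subcritical power, every well with $\inf V>0$ carries a solution \cite{L}. For nonlinearities of Berestycki--Lions type \cite{BL}, the results known to us impose further conditions on $\nabla V$ or on the dilations of $V$; see \cite{AP,JT05,TC}. One-dimensional problems which are not of well type are treated in \cite{Sa,Sp}, under exponential bounds on the coefficient.

Much less is known when $\lambda\ne\Lambda$. Radial solutions for constant $V$ are found in \cite{FQ}, and bounded domains are considered in \cite{QS}. For nonconstant $V$ on the whole space, the best result we know is that of Felmer and Ikoma \cite{FI}, who solve \eqref{eq:P} for $N=1$. Their potential is Lipschitz, has positive infimum, is nonincreasing on $(-\infty,0)$ and nondecreasing on $(0,\infty)$, and satisfies
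\begin{equation}\label{eq:rate}
0\le V_\infty-V(x)\le C_0e^{-\beta|x|},\qquad
\beta>2\kappa,\qquad
\kappa:=\begin{cases}\sqrt{V_\infty/\Lambda}&\text{for }\cM^+,\\ \sqrt{V_\infty/\lambda}&\text{for }\cM^-.\end{cases}
\end{equation}
Their nonlinearity is $C^1$ and $o(s^{1+\eta_0})$ at $0$ for some $\eta_0>0$, the quotient $f(s)/s$ increases strictly to $\infty$, and $f(\theta s)/f(s)$ converges as $s\to\infty$. They also prove that there is no solution if $V$ is monotone and nonconstant. Our aim is to find the sharp form of their existence theorem, and then to pass to higher dimensions.

We begin with $N=1$, where $\cM$ is an increasing bijection of $\R$. For $V$ we assume
\begin{enumerate}
\item[(V1)] $V\in L^\infty(\R)$, the limit $V_\infty$ exists and is positive, and $V\le V_\infty$ in $\R$.
\item[(V2)] $\mu(V):=\inf\big\{\int_\R (v')^2+\cM^{-1}(V(x))v^2\,\rd x \ \big|\ v\in H^1(\R),\ \|v\|_{L^2}=1\big\}>0$.
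\end{enumerate}
Condition (V2) holds if $\inf V>0$, but it allows $V$ to change sign. Put
\[
g_\infty(s):=-\cM^{-1}\big(V_\infty s-f(s)\big),\qquad G_\infty(s):=\int_0^sg_\infty(t)\,\rd t.
\]
For $f$ we assume
\begin{enumerate}
\item[(f1)] $f$ is locally Lipschitz on $[0,\infty)$ and $f(s)/s\to0$ as $s\to0$.
\item[(f2)] There is a $\zeta>0$ such that $G_\infty<0$ in $(0,\zeta)$, $G_\infty(\zeta)=0$ and $g_\infty(\zeta)>0$.
\end{enumerate}
Solutions are understood in $W^{2,\infty}_{\rm loc}(\R)$; they are classical if $V$ is continuous.

\begin{teo}\label{thm:1}
Let $N=1$. Under \emph{(V1), (V2), (f1)} and \emph{(f2)}, problem \eqref{eq:P} has a solution.
\end{teo}

The hypotheses of \cite{FI} imply ours. Nothing is required of $f$ for large $s$. For instance, $e^s-1-s$, $s^3/(1+s^2)$ (if $V_\infty<1$) and $s^3-s^5$ (if $V_\infty$ is small) are admissible, and none of them is covered by \cite{FI}. Moreover, (f2) and (V2) are sharp in the following sense.

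\begin{cor}\label{cor}
Let $N=1$ and assume \emph{(f1)}.

\emph{(i)} Fix $V_\infty>0$. Problem \eqref{eq:P} is solvable for every $V$ with this limit satisfying \emph{(V1)} and \emph{(V2)} if and only if \emph{(f2)} holds.

\emph{(ii)} Assume \emph{(V1), (f2)} and $f>0$ in $(0,\infty)$. Then \eqref{eq:P} is solvable if and only if \emph{(V2)} holds.
\end{cor}

Next let $N\ge2$. We assume
\begin{enumerate}
\item[(V3)] $V\in W^{1,\infty}(\RN)$ is not constant, $V_0:=\inf V>0$, and the limit $V_\infty$ exists,
\end{enumerate}
together with one of the following two conditions:
\begin{enumerate}
\item[(V4)] There are $C_0>0$ and $\beta>2\kappa$ such that $V(x)\le V(y)+C_0e^{-\beta|y|}$ whenever $|x|\le|y|$.
\item[(V4$'$)] Outside some ball, $V$ is $C^1$ and $x\cdot\nabla V\ge c_0|x||\nabla V|$ with $c_0\in(0,1]$. Moreover, $e^{\ep|x|}|\nabla V(x)|\to\infty$ as $|x|\to\infty$ for every $\ep>0$.
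\end{enumerate}
Put $\tilde N:=1+(N-1)\lambda/\Lambda$ for $\cM^+$ and $\tilde N:=1+(N-1)\Lambda/\lambda$ for $\cM^-$. For $f$ we assume
\begin{enumerate}
\item[(f3)] $f\in C^1([0,\infty))$, $f(0)=f'(0)=0$, and $f(s)/s$ is strictly increasing.
\item[(f4)] There is a $p>1$ with $(\tilde N-2)p\le\tilde N$ such that $f(\theta s)/f(s)\to\theta^p$ as $s\to\infty$ for each $\theta\in(0,1]$.
\end{enumerate}

\begin{teo}\label{thm:2}
Let $N\ge2$. Under \emph{(V3), (f3), (f4)} and either \emph{(V4)} or \emph{(V4$'$)}, problem \eqref{eq:P} has a classical solution.
\end{teo}

\begin{rem}
(i) Condition (V4) follows from \eqref{eq:rate}, with no monotonicity or symmetry. It still holds if a radially nondecreasing function tending to $0$ is added to such a $V$. Condition (V4$'$) is taken from the semilinear paper \cite{CDS}. An example is $V=2-(1+Qx\cdot x)^{-m}$ with $Q$ positive definite and $m>0$.

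(ii) The upper bound on $p$ is used only to exclude bounded positive solutions of $-\cM(D^2v)=v^p$ in $\RN$, so the theorem holds for every $p>1$ with this property. For $\cM^+$ and $N=2$, all $p>1$ are allowed.

(iii) We do not know whether, for $N\ge2$ and $\lambda<\Lambda$, the condition $V\le V_\infty$ alone can replace (V4).
\end{rem}

Let us describe the proofs. For $N=1$ the equation can be put in variational form, an observation credited to L.~C.~Evans in \cite{FI}. Under (f1) and (f2), however, neither a Nehari manifold nor the Ambrosetti--Rabinowitz condition is at our disposal. We take as Palais--Smale sequence an orbit of an order-preserving iteration, lying on the boundary of the basin of attraction of $0$. Such boundaries are classical in parabolic problems and in critical point theory \cite{NST,LS}. The point here is that the orbit cannot lie above any translate of a certain subsolution. This makes its energy density coercive far from the origin, and hence makes the orbit bounded.

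For $N\ge2$ we follow the degree scheme of \cite{dFLN,FI}. The main task is to prevent solutions from escaping to infinity. In \cite{FI} this is done with ODE energies. We use instead the moving plane method \cite{GNN,BN}, with error terms in the spirit of \cite{ChL}. The reflected potential has the wrong sign in places, but the resulting error is exponentially smaller than the gain produced by the well.

Section \ref{sec:2} treats $N=1$ and Section \ref{sec:3} treats $N\ge2$. An estimate needed to reach the constant $2\kappa$ for $\cM^+$ is proved in Appendix \ref{sec:A}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

In this section $N=1$, and (V1), (V2), (f1), (f2) are in force. Set
\[
g(x,s):=-\cM^{-1}\big(V(x)s-f(s)\big),\quad G(x,s):=\int_0^sg(x,t)\,\rd t,\quad q(x):=\cM^{-1}(V(x)).
\]
The equation in \eqref{eq:P} is equivalent to $-u''=g(x,u)$. Since $\cM^{-1}$ is increasing, positively homogeneous and $\lambda^{-1}$-Lipschitz, for $s\ge0$ we have
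\begin{equation}\label{eq:g}
0\le g(x,s)-g_\infty(s)\le\frac{V_\infty-V(x)}{\lambda}s,\qquad |g(x,s)+q(x)s|\le\frac{|f(s)|}{\lambda}.
\end{equation}
The first inequality is strict if $s>0$ and $V(x)<V_\infty$.

We recall from \cite[Section 6]{BL} that, under (f1), the equation
\begin{equation}\label{eq:lim}
-u''=g_\infty(u)\quad\text{in }\R
\end{equation}
has a positive solution vanishing at $\pm\infty$ if and only if (f2) holds. This solution $\omega$ is unique up to translation and decays exponentially. We take it even, so that $\max\omega=\omega(0)=\zeta$. Since $(\omega')^2/2+G_\infty(\omega)=0$,
\[
c_\infty:=\int_\R\frac12(\omega')^2-G_\infty(\omega)\,\rd x=\int_\R(\omega')^2\,\rd x.
\]
If $V=V_\infty$ a.e., then $\omega$ solves \eqref{eq:P}. We exclude this case from now on.

Fix $\zeta_1>\zeta$ such that $g_\infty>0$ on $[\zeta,\zeta_1]$. Then $G_\infty(\zeta_1)>G_\infty(s)$ for $0\le s<\zeta_1$. Hence the solution of \eqref{eq:lim} with $u(0)=\zeta_1$, $u'(0)=0$ decreases in $|x|$ and reaches $0$ at two points $\pm\ell$. Its extension $\underline\omega$ by zero outside $[-\ell,\ell]$ is a weak subsolution of \eqref{eq:lim}.

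\begin{prop}\label{prop:1}
Suppose that $f(M)\le M\inf V$ for some $M\ge\zeta_1$. Then \eqref{eq:P} has a solution $u$ such that
\begin{equation}\label{eq:dip}
\min_{[y-\ell,y+\ell]}u\le\zeta_1\quad\text{for every }y\in\R.
\end{equation}
\end{prop}

Let us first see that this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:1}]
If there is no $M$ as in Proposition \ref{prop:1}, then by (f1) there is a $C_1\ge\|V\|_{L^\infty}$ such that $f(s)\ge-C_1s$ for all $s\ge0$. Put $k^2:=\cM^{-1}(V_\infty+C_1)$, $k>0$, and $M_1:=\zeta_1e^{k\ell}$. Choose a locally Lipschitz $\tilde f$ with $\tilde f=f$ on $[0,M_1]$, $\tilde f(s)\ge-C_1s$ for all $s$, and $\tilde f(s)=-C_1s$ for $s\ge M_1+1$. Proposition \ref{prop:1} applies to $\tilde f$, with the same $\zeta_1$ and $\ell$, and gives a solution $u$.

Since $u''\le k^2u$, the function $r:=u'/u$ satisfies $r'\le k^2-r^2$ on $\R$. Thus $|r|\le k$, for otherwise $r$ would blow up at a finite point, forward or backward. Now \eqref{eq:dip} gives $u\le M_1$, so $u$ solves the original problem.
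\end{proof}

We turn to Proposition \ref{prop:1}. Choose $K>\|q\|_{L^\infty}$ such that $s\mapsto g(x,s)+Ks$ is nondecreasing on $[0,M]$ for every $x$. Give $H^1(\R)$ the scalar product $\langle u,v\rangle:=\int u'v'+Kuv$, with norm $\|\cdot\|$. On $\cC:=\{u\in H^1(\R)\mid0\le u\le M\}$ define
\[
Tu:=\Big(K-\frac{\rd^2}{\rd x^2}\Big)^{-1}\big(g(x,u)+Ku\big),\qquad I(u):=\int_\R\frac12(u')^2-G(x,u)\,\rd x.
\]
The inverse operator has a positive kernel of mass $1/K$, and $g(x,M)\le0=g(x,0)$. Hence $T$ is a continuous order-preserving map of $\cC$ into itself, and $T(\cC)$ is bounded in $W^{2,\infty}(\R)$.

\begin{lema}\label{lem:T}
\emph{(i)} $I(Tu)\le I(u)-\frac12\|Tu-u\|^2$ for all $u\in\cC$.

\emph{(ii)} There are $\delta>0$ and $\theta<1$ such that $\|Tu\|\le\theta\|u\|$ if $u\in\cC$ and $\|u\|_{L^\infty}\le\delta$.
\end{lema}

\begin{proof}
The functional $J(u):=\frac12\|u\|^2-I(u)$ is convex on $\cC$, and its gradient is $Tu$. Thus $J(Tu)\ge J(u)+\langle Tu,Tu-u\rangle$, which is (i).

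By (V2), there is a $c\in(0,1)$ with $\int(v')^2+qv^2\ge c\|v\|^2$, that is, $\int(K-q)v^2\le(1-c)\|v\|^2$, for all $v\in H^1(\R)$. The Cauchy--Schwarz inequality and \eqref{eq:g} give
\[
\|Tu\|^2=\int_\R(g(x,u)+Ku)\,Tu\,\rd x\le\Big(1-c+\frac1{\lambda K}\sup_{0<s\le\delta}\frac{|f(s)|}s\Big)\|u\|\,\|Tu\|.
\]
So (ii) follows from (f1).
\end{proof}

\begin{lema}\label{lem:orbit}
There is a $u_0\in\cC$ with $I(u_0)<c_\infty$ such that $u_k:=T^ku_0$ has the following properties: $\|u_{k+1}-u_k\|\to0$, $\|u_k\|_{L^\infty}>\delta$ for large $k$, and every $u_k$ satisfies \eqref{eq:dip}.
\end{lema}

\begin{proof}
Let $\cA:=\{u\in\cC\mid\|T^ku\|\to0\}$. By Lemma \ref{lem:T}(ii), $\cA$ contains $\{u\in\cC\mid\|u\|<r_0\}$ for some $r_0>0$. Hence $\cA$ is open in $\cC$. The set $\partial\cA:=\overline\cA\setminus\cA$ is invariant under $T$. By Lemma \ref{lem:T}(i), $I\ge0$ on $\cA$, and therefore on $\overline\cA$.

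Let $v$ be a translate of $\omega$ or of $\underline\omega$. By \eqref{eq:g}, $-v''\le g(x,v)$ weakly, so $Tv\ge v$. Thus $u\ge v$ implies $T^ku\ge v$ for all $k$, and $u\notin\cA$. In particular $\omega\notin\cA$. Also, every $u\in\cA$ satisfies \eqref{eq:dip}, since otherwise $u\ge\underline\omega(\cdot-y)$ for some $y$. By continuity, \eqref{eq:dip} holds on $\overline\cA$.

Consider the path $\gamma_\tau(x):=\omega(|x|+\tau)$, $\tau\ge0$ (cf.\ \cite{JT03}). It is continuous in $\cC$, starts at $\omega$ and tends to $0$. Hence some $u_0=\gamma_\tau$ lies in $\partial\cA$. As $V<V_\infty$ on a set of positive measure,
\[
I(u_0)<\int_\R\frac12(u_0')^2-G_\infty(u_0)\,\rd x=2\int_\tau^\infty(\omega')^2\,\rd x\le c_\infty.
\]
All $u_k$ lie in $\partial\cA$, so $I(u_k)\ge0$, and Lemma \ref{lem:T}(i) gives $\|u_{k+1}-u_k\|\to0$. Finally $\|u_k\|\ge r_0$, so $\|u_k\|_{L^\infty}\le\delta$ would imply $\|u_{k+1}-u_k\|\ge(1-\theta)r_0$. This is impossible for large $k$.
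\end{proof}

Observe that $-u_k''=g(x,u_k)+o(1)$ in $L^\infty(\R)$. Consequently, if $k_n\to\infty$ and $|y_n|\to\infty$, a subsequence of $u_{k_n}(y_n+\cdot)$ converges in $C^1_{\rm loc}(\R)$ to a solution $U$ of \eqref{eq:lim}, and $U$ satisfies $0\le U\le M$ and \eqref{eq:dip}. We claim that
\begin{equation}\label{eq:below}
U\le\zeta\quad\text{in }\R.
\end{equation}
Indeed, let $h$ be the constant value of $(U')^2/2+G_\infty(U)$, and let $m:=\inf U\le\zeta_1$. Some limit of translates of $U$ attains the minimum $m$, whence $h=G_\infty(m)$ and $g_\infty(m)\le0$. It follows that $m<\zeta$ and $h\le0$. Since $G_\infty>0$ on $(\zeta,\zeta_1]$, the function $U$ takes no value in this interval, and \eqref{eq:below} follows.

\begin{lema}\label{lem:window}
There are $c>0$ and $j_0,k_0$ such that, for all integers $|j|\ge j_0$ and $k\ge k_0$,
\[
\int_j^{j+1}\frac12(u_k')^2-G(x,u_k)\,\rd x\ge c\int_j^{j+1}(u_k')^2+u_k^2\,\rd x.
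\]
\end{lema}

\begin{proof}
Otherwise the inequality fails with $c=1/n$ along sequences $|j_n|\to\infty$, $k_n\to\infty$. Let $U$ be a limit of $u_{k_n}(j_n+\cdot)$. Then $\int_0^1(U')^2/2-G_\infty(U)\,\rd x\le0$. By \eqref{eq:below} and (f2), $U$ is a constant on $[0,1]$, equal to $0$ or $\zeta$. Since $g_\infty(\zeta)\ne0$, it equals $0$.

On the other hand, by \eqref{eq:g} and (f1), there is a $c'>0$ such that $-G(x,s)\ge c's^2$ for small $s$ and large $|x|$. So for large $n$ the inequality does hold with $c=\min\{1/2,c'\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}]
We have $I(u_k)\le I(u_0)$, and $(u_k)_{k\ge1}$ is bounded in $W^{2,\infty}(\R)$. Summing over $j$ in Lemma \ref{lem:window} therefore shows that $(u_k)$ is bounded in $H^1(\R)$. A subsequence converges in $C^1_{\rm loc}(\R)$ to some $u\in\cC$, which satisfies $-u''=g(x,u)$ and \eqref{eq:dip}. If $u\not\equiv0$, then $u>0$ by uniqueness for the initial value problem, and we are done.

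Suppose $u\equiv0$. Choose integers $y_k$ with $\max_{[y_k,y_k+1]}u_k>\delta$. Along the subsequence $|y_k|\to\infty$, and we may assume that $u_k(y_k+\cdot)$ converges to a nontrivial solution $U\in H^1(\R)$ of \eqref{eq:lim}. Thus $U$ is a translate of $\omega$. Fix a positive integer $A$. The intervals $[j,j+1]$ with $|j|<j_0$ contribute $o(1)$ to $I(u_k)$, and all the others contribute nonnegative amounts. Hence
\[
I(u_0)\ge\liminf_{k\to\infty}I(u_k)\ge\int_{-A}^A\frac12(U')^2-G_\infty(U)\,\rd x.
\]
Letting $A\to\infty$, we get $I(u_0)\ge c_\infty$, contrary to Lemma \ref{lem:orbit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The sufficiency parts are Theorem \ref{thm:1}. For necessity in (i), take $V\equiv V_\infty$ and use the result of \cite{BL} recalled above. In (ii), a solution $u$ satisfies $-u''+qu>0$ a.e. If $\mu(V)\le0$, then $\mu(V)$ lies below the essential spectrum of $-\rd^2/\rd x^2+q$, so it has a positive, exponentially decaying eigenfunction $\phi$. This gives the contradiction $0<\int(-u''+qu)\phi=\mu(V)\int u\phi\le0$.
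\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:3}

We now assume the hypotheses of Theorem \ref{thm:2}. We use the Harnack inequality, the strong maximum principle and the interior $C^\alpha$, $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for Pucci operators \cite{CC}, as well as Perron's method and comparison \cite{CIL}.

Put $b:=\sup V$. Under (V4), letting $|y|\to\infty$ shows that $b=V_\infty$. By (f3), $f$ is positive and increasing on $(0,\infty)$, and by (f4), $f(s)/s\to\infty$. Fix $\delta>0$ with $f'\le V_0/2$ on $[0,\delta]$, and put $\sigma:=\sqrt{V_0/(8\Lambda)}$. Fix $\varphi\in C_0^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. For $t\ge0$, let $\cS_t$ be the set of positive $C^2$ solutions of
\begin{equation}\label{eq:Pt}
-\cM(D^2u)+Vu=f(u)+t\varphi(1+u)\quad\text{in }\RN,\qquad\lim_{|x|\to\infty}u(x)=0,
\end{equation}
and let $\cS:=\bigcup_{t\ge0}\cS_t$. Since $\cM^+(D^2e^{-s|x|})\le\Lambda s^2e^{-s|x|}$ for $s>0$ and $x\neq0$, the maximum principle shows that if $u\in\cS$, $R\ge2$ and $u\le\delta$ for $|x|\ge R$, then
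\begin{equation}\label{eq:decay}
u(x)\le\delta e^{-\sigma(|x|-R)}\quad\text{for }|x|\ge R.
\end{equation}

\begin{lema}\label{lem:bound}
There are $t_0,M_0>0$ such that $\cS_t=\emptyset$ for $t\ge t_0$, and $u+|\nabla u|\le M_0$ for all $u\in\cS$.
\end{lema}

\begin{proof}
The function $\phi:=(1-|x|^2)^2$ satisfies
\[
-\cM^-(D^2\phi)\le4N\Lambda(1-|x|^2)-8\lambda|x|^2\le C\phi\quad\text{in }B_1.
\]
If $u\in\cS_t$, then $u/\phi$ attains its minimum over $B_1$ at some point, and there $-\cM(D^2u)\le Cu$. Hence $t<C+b=:t_0$.

For the bound we use the blow-up argument of \cite{GS}. Suppose that $u_n\in\cS$ and $M_n:=\max u_n=u_n(y_n)\to\infty$. Then $v_n(x):=M_n^{-1}u_n\big(y_n+\sqrt{M_n/f(M_n)}\,x\big)$ satisfies
\[
-\cM(D^2v_n)=\frac{f(M_nv_n)}{f(M_n)}+o(1),\qquad0\le v_n\le1=v_n(0).
\]
Since $f$ is monotone, the convergence in (f4) is uniform on $[0,1]$. So a subsequence converges locally uniformly to a nontrivial viscosity solution $v\ge0$ of $-\cM(D^2v)=v^p$ in $\RN$. For $p>1$ and $(\tilde N-2)p\le\tilde N$, this equation has no nontrivial nonnegative supersolution (\cite{CL}; see also \cite[Theorem 1.4]{AS}). Thus $\cS$ is bounded in $L^\infty$, and the interior estimates bound the gradients.
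\end{proof}

The core of the proof is the following localization.

\begin{prop}\label{prop:2}
There is an $R_0\ge2$ such that $u(x)\le\delta$ for all $u\in\cS$ and $|x|\ge R_0$.
\end{prop}

We postpone its proof and deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $\phi_s(x):=\exp(-s\sqrt{1+|x|^2})$. For $0<s\le2\sigma$ we have $\cM^+(D^2\phi_s)\le\Lambda s^2\phi_s\le V_0\phi_s/2$. Let $X$ be the Banach space of continuous functions $v$ with $\|v\|_X:=\sup|v|/\phi_\sigma<\infty$. For $(t,v)\in[0,t_0]\times X$, let $F(t,v)\ge0$ be the unique viscosity solution, vanishing at infinity, of
\[
-\cM(D^2u)+Vu=h:=f(v_+)+t\varphi(1+v_+).
\]
It exists by Perron's method, with $0$ and a multiple of $\phi_\sigma$ as barriers.

Let $v$ range over a bounded subset of $X$. Since $f'(0)=0$, for each $\ep>0$ there is a $C_\ep$ with $h\le\ep\phi_\sigma+C_\ep\phi_{2\sigma}$. By comparison, $F(t,v)\le2V_0^{-1}(\ep\phi_\sigma+C_\ep\phi_{2\sigma})$. Together with the H\"older estimates and uniqueness, this shows that $F:[0,t_0]\times X\to X$ is continuous and compact.

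By regularity and the strong maximum principle, nonzero fixed points of $F(t,\cdot)$ belong to $\cS_t$. By Lemma \ref{lem:bound}, Proposition \ref{prop:2} and \eqref{eq:decay}, they are bounded in $X$ uniformly in $t$, and $F(t_0,\cdot)$ has no fixed point. Hence the Leray--Schauder degree of $\mathrm{id}-F(0,\cdot)$ on a large ball is $0$.

If $0\ne v=\theta F(0,v)$ with $\theta\in(0,1]$, then evaluating the equation at a maximum point gives $V_0\max v\le f(\max v)$. Thus $\|v\|_X\ge\max v>\delta$, and the degree on the ball of radius $\delta$ is $1$. Therefore $F(0,\cdot)$ has a nonzero fixed point, which solves \eqref{eq:P}.
\end{proof}

To prove Proposition \ref{prop:2} we need a lower barrier. The matrix fields $a(x)$ below need no regularity, since we use only the pointwise maximum principle for $C^2$ functions.

\begin{lema}\label{lem:barrier}
Let $0<\lambda_1\le\Lambda_1$, $\rho>0$, $A:=(N-1)\Lambda_1/\lambda_1$ and $\psi(r):=r^{-A}e^{-r\sqrt{b/\lambda_1}}$. There is a $c>0$, independent of $d>\rho$, with the following property. If $\lambda_1\Id\le a\le\Lambda_1\Id$, $v\in C^2(\overline{B_d(z)})$, $v\ge0$ and $-\tr(aD^2v)+bv\ge h\ge0$ in $B_d(z)$, then
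\[
v(x)\ge c\Big(\inf_{B_\rho(z)}v+\inf_{B_\rho(z)}h\Big)\big(\psi(\max\{|x-z|,\rho\})-\psi(d)\big)\quad\text{in }B_d(z).
\]
\end{lema}

\begin{proof}
With $k:=\sqrt{b/\lambda_1}$ and $r:=|x-z|>0$,
\[
\tr(aD^2\psi)\ge\lambda_1\psi''+(N-1)\Lambda_1\frac{\psi'}r\ge\lambda_1k\Big(k+\frac Ar\Big)\psi\ge b\psi.
\]
Modify $\psi$ in $B_\rho(z)$ to a $C^2$ function $\tilde\psi\ge\psi(\rho)$, and put $\Phi:=\tilde\psi-\psi(d)$. Then $-\tr(aD^2\Phi)+b\Phi$ is nonpositive for $r\ge\rho$, and is at most a constant $C$ for $r<\rho$. Compare $v$ with $C^{-1}(\inf_{B_\rho(z)}h)\Phi$ in $B_d(z)$, and with $\psi(\rho)^{-1}(\inf_{B_\rho(z)}v)\Phi$ in $B_d(z)\setminus B_\rho(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
Suppose the statement is false. Then there are $u_n\in\cS$ and $x_n$ such that
\[
R_n:=|x_n|\to\infty,\qquad u_n(x_n)=\delta,\qquad u_n\le\delta\quad\text{for }|x|\ge R_n.
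\]
We write $u,\bar x,R$ for $u_n,x_n,R_n$.

Let $L:=\max_{[0,M_0]}f'$. Fix $\eta>0$ so small that there is a concave $\chi\in C^2([0,\infty))$ with
\[
1\le\chi\le2,\qquad\lambda\chi''\le-(2L+V_0)\quad\text{on }[0,\eta].
\]
Under (V4), we also fix a point $z$ with $V(z)<V_\infty$, and we take $\eta$ so small that $V<V_\infty$ on $\overline{B_\eta(z)}$. Put $\rho:=\eta/4$.

Let $\ep\in(0,1/10)$ be a small number, to be fixed in Step 2. We call $(\nu,\tau)$ \emph{admissible} if
\[
|\nu|=1,\qquad|\nu-\bar x/R|\le\ep,\qquad(1-\ep^2)R\le\tau\le R.
\]
In that case $|\tau\nu-\bar x|\le2\ep R$. The constants $c,C$ below do not depend on $n$, $\ep$, $\nu$ or $\tau$. How large $n$ must be may depend on $\ep$, but not on $(\nu,\tau)$.

For admissible $(\nu,\tau)$ set
\[
H:=\{x\cdot\nu<\tau\},\quad x^*:=x+2(\tau-x\cdot\nu)\nu,\quad u^*(x):=u(x^*),
\]
\[
w:=u-u^*,\quad W(x):=V(x^*)-V(x),\quad K:=\{x\in H\mid|x^*|\le R,\ \tau-x\cdot\nu\ge\eta\}.
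\]
For $x\in H$ we have $|x^*|\ge\max\{|x|,\tau\}$ and
\begin{equation}\label{eq:cap}
|x-\tau\nu|^2=|x^*-\tau\nu|^2\le|x^*|^2-\tau^2.
\end{equation}
In particular $K\subset B_{2\ep R}(\tau\nu)$.

Let $a(x)$ realize the maximum in $\cM^+(D^2u^*(x))$ if $\cM=\cM^+$, and the minimum in $\cM^-(D^2u(x))$ if $\cM=\cM^-$. In both cases $\tr(aD^2w)\le\cM(D^2u)-\cM(D^2u^*)$. The operator $\cM$ is invariant under reflections and $\varphi(x^*)=0$ in $H$, so
\begin{equation}\label{eq:w}
-\tr(aD^2w)+Vw\ge f(u)-f(u^*)+Wu^*\quad\text{in }H.
\end{equation}

We record two consequences of Lemma \ref{lem:barrier}. First, $u$ is a supersolution of $-\tr(\tilde aD^2u)+bu=0$, with $\tilde a=\Lambda\Id$ for $\cM^+$ and with some $\lambda\Id\le\tilde a\le\Lambda\Id$ for $\cM^-$. Also $u\ge\delta/2$ on a ball of fixed radius around $\bar x$. Letting $d\to\infty$ in the lemma, we get
\begin{equation}\label{eq:lower}
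u(y)\ge c(1+|y-\bar x|)^{-C}e^{-\kappa_b|y-\bar x|}\quad\text{in }\RN.
\end{equation}
Here $\kappa_b$ is defined as $\kappa$, with $b$ in place of $V_\infty$; thus $\kappa_b=\kappa$ under (V4).

Second, let $v\in C^2(\overline H)$ satisfy
\begin{equation}\label{eq:v}
v\ge0,\qquad-\tr(aD^2v)+bv\ge W_+u^*\quad\text{in }H,
\end{equation}
and put $m(x):=\inf_{B_\rho(x)}v$. Apply the lemma with $d=\eta$, and iterate along segments. For $x,y\in H$ at distance at least $\eta$ from $\partial H$, this gives
\begin{equation}\label{eq:chain}
m(x)\ge c\inf_{B_\rho(x)}W_+u^*,\qquad m(y)\ge e^{-C(1+|x-y|)}m(x).
\end{equation}

\medskip\noindent
{\bf Step 1:} {\sl There are $0\le\alpha_0<\alpha_1$, independent of $\ep$, such that for small $\ep$, large $n$ and all admissible $(\nu,\tau)$:
\begin{enumerate}
\item[(a)] $Wu^*\ge-E$ in $H$, where $E:=e^{-\alpha_1R}$;
\item[(b)] every solution of \eqref{eq:v} satisfies $v\ge e^{-(\alpha_0+C\ep)R}$ on $K$.
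\end{enumerate}}

\medskip
Put $\bar z:=(\tau-\eta)\nu$. By \eqref{eq:chain} and $K\subset B_{2\ep R}(\tau\nu)$, assertion (b) follows from
\begin{equation}\label{eq:gain}
m(\bar z)\ge e^{-(\alpha_0+C\ep)R}.
\end{equation}

Assume first (V4$'$). Let $\theta:=(c_0/16)^2$ and $2\ep^2\le\theta$, and let $B$ be the closed ball with center $\tau\nu$ and radius $2\sqrt\theta R=c_0R/8$. For $y\in B$ we have $R/2\le|y|\le2R$ and $\big|y/|y|-\nu\big|\le2|y-\tau\nu|/\tau\le c_0/2$. Hence, for large $n$,
\[
\partial_\nu V\ge\frac{c_0}2|\nabla V|\ge e^{-\ep R}\quad\text{in }B.
\]
If $x\in H$ and $|x^*|\le(1+\theta)R$, then \eqref{eq:cap} shows that the segment $[x,x^*]$ lies in $B$, so $W(x)\ge0$. If $|x^*|>(1+\theta)R$, then $u^*(x)\le\delta e^{-\sigma\theta R}$ by \eqref{eq:decay}. Thus (a) holds with $\alpha_1:=\sigma\theta/2$. On $B_\rho(\bar z)$ we have $W\ge\eta e^{-\ep R}$, and $u^*\ge e^{-C\ep R}$ by \eqref{eq:lower}. So \eqref{eq:chain} gives \eqref{eq:gain} with $\alpha_0:=0$.

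Assume now (V4). Choose $\xi>0$ and $\alpha_1$ with $\alpha_0:=2\kappa+\xi<\alpha_1<\beta$. In $H$ we have $W\ge-C_0e^{-\beta(1-\ep^2)R}$, which gives (a) for small $\ep$. For $x\in B_\rho(z)$ and large $n$ we have $W(x)\ge c$ and $|x^*-\bar x|\le(1+3\ep)R$. Hence \eqref{eq:lower} and \eqref{eq:chain} yield $m(z)\ge e^{-(\kappa+C\ep)R}$. It remains to show that
\begin{equation}\label{eq:transport}
m(\bar z)\ge e^{-(\kappa+\xi+C\ep)R}\,m(z).
\end{equation}
Let $d:=\tau-z\cdot\nu\le R+|z|$ be the distance from $z$ to $\partial H$. For $\cM^-$, Lemma \ref{lem:barrier} in $B_d(z)$ with $\lambda_1=\lambda$ gives
\[
m(z+(d-\eta)\nu)\ge cd^{-C}e^{-\kappa d}m(z).
\]
The point $z+(d-\eta)\nu$ is within distance $|z|$ of $\bar z$, so \eqref{eq:transport} follows from \eqref{eq:chain}. For $\cM^+$, \eqref{eq:transport} is proved in Appendix \ref{sec:A}.

\medskip\noindent
{\bf Step 2:} {\sl Fix $\ep$ such that Step 1 applies and $\alpha_0+C\ep<\alpha_1$. If $n$ is large and $w\ge-8E/V_0$ in $H$, then $w>0$ on $K$.}

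\medskip
Since $f$ is increasing, $f(u)-f(u^*)\ge-8LE/V_0$. Take $C_2\ge8/V_0$ with $V_0C_2\ge1+8L/V_0$. By \eqref{eq:w} and (a), the function $v:=w+C_2E$ satisfies \eqref{eq:v}. By (b),
\[
w\ge e^{-(\alpha_0+C\ep)R}-C_2e^{-\alpha_1R}>0\quad\text{on }K.
\]

\medskip\noindent
{\bf Step 3:} {\sl For large $n$ and all admissible $(\nu,\tau)$, we have $w\ge-4E/V_0$ in $H$.}

\medskip
We first prove this assuming that $w\ge0$ on $K$. Write $\chi$ for $\chi(\tau-x\cdot\nu)$. The function $w/\chi$ vanishes on $\partial H$ and at infinity. Suppose it has a negative minimum $-\mu$ at $x\in H$. Then $x\notin K$, and $D^2w(x)\ge\mu|\chi''|\,\nu\otimes\nu$. At $x$ we have $f(u)-f(u^*)\ge lw$, where $l=L$ is always allowed. If $|x^*|>R$, we may take $l=V_0/2$, since then $u<u^*\le\delta$. From \eqref{eq:w} and (a) we obtain
\[
\mu\big(\lambda|\chi''|+(V-l)\chi\big)\le E\quad\text{at }x.
\]
As $x\notin K$, either $|x^*|>R$ or $\tau-x\cdot\nu<\eta$. In both cases the bracket is at least $V_0/2$. Thus $\mu\le2E/V_0$, and $w\ge-4E/V_0$.

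Now fix $\nu$. The function $\tau\mapsto\inf_Hw$ is continuous, because $u$ is Lipschitz. By Step 2 and what we just proved, it takes no value in $[-8E/V_0,-4E/V_0)$. For $\tau=R$ the set $K$ is empty, so the value there is at least $-4E/V_0$. Step 3 follows.

\medskip\noindent
{\bf Step 4:} {\sl Conclusion.}

\medskip
Along a subsequence, $x_n/R_n\to\nu_0$ and $u_n(x_n+\cdot)\to U$ in $C^2_{\rm loc}(\RN)$, where $U\ge0$ is bounded and
\[
-\cM(D^2U)+V_\infty U=f(U)\ \text{ in }\RN,\qquad U(0)=\delta,\qquad U\le\delta\ \text{ in }\{y\cdot\nu_0\ge0\}.
\]
Let $|\nu|=1$, $0<|\nu-\nu_0|<\ep$, $y\in\RN$ and $s>0$. Put $\tau_n:=(x_n+y)\cdot\nu+s/2$. Then $\tau_n/R_n\to\nu\cdot\nu_0\in(1-\ep^2,1)$, so $(\nu,\tau_n)$ is admissible for large $n$. Step 3 gives $U(y)\ge U(y+s\nu)$. By continuity, $U$ is nonincreasing in every direction $\nu$ with $|\nu-\nu_0|<\ep$.

Consequently, for any $y,y'$ we have $U(y-t\nu_0)\ge U(y')$ for large $t$. That is, $U(\cdot-t\nu_0)\to S:=\sup U$ as $t\to\infty$. The convergence holds in $C^2_{\rm loc}$, so $f(S)=V_\infty S$. Since $S\ge\delta$ and $f(\delta)<V_\infty\delta$, we have $S>\delta$. By (f3), $f(U)\le V_\infty U$, and therefore $S-U\ge0$ satisfies $\cM^-(D^2(S-U))\le0$ in $\RN$.

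On the ball $B_t(t\nu_0)$ we have $S-U\ge S-\delta$. With $A:=(N-1)\Lambda/\lambda$, the function $|y-t\nu_0|^{-A}$ is a subsolution for $\cM^-$ away from its pole. Comparison outside the ball gives
\[
S-U(y)\ge(S-\delta)\frac{t^A}{|y-t\nu_0|^A}.
\]
Taking $y=-t\nu_0$, we get $S-U(-t\nu_0)\ge2^{-A}(S-\delta)>0$ for all $t>0$. This contradicts $U(-t\nu_0)\to S$.
\end{proof}

\appendix
\section{Proof of \eqref{eq:transport} for $\cM^+$}\label{sec:A}

Here $\cM=\cM^+$, (V4) holds and $b=\Lambda\kappa^2$. We shall see that along most of the segment from $z$ to $\partial H$, the matrix $a$ has $\nu$ as an approximate eigenvector with eigenvalue $\Lambda$.

Let $\cU$ be the set of positive solutions of $\cM^+(D^2U)=bU$ in $\RN$ with $U(0)=1$. By the Harnack inequality and the interior estimates, $\cU$ is compact in $C^2_{\rm loc}(\RN)$.

\begin{lema}\label{lem:rigid}
If $U\in\cU$ and $|\nu|=1$, then $\partial_\nu U(0)\le\kappa$, with equality only for $U=e^{\kappa x\cdot\nu}$.
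\end{lema}

\begin{proof}
Let $k:=\max_{U\in\cU}|\nabla U(0)|$. By translation invariance, $|\nabla U|\le kU$ in $\RN$ for all $U\in\cU$. Suppose that $\partial_\nu U(0)=k$. For $t>0$, both $e^{kt}U(\cdot-t\nu)$ and $U$ are solutions, so $Z_t:=t^{-1}(e^{kt}U(\cdot-t\nu)-U)$ satisfies $\cM^-(D^2Z_t)\le bZ_t$. Letting $t\to0$, we see that $Z:=kU-\partial_\nu U\ge0$ satisfies the same inequality in the viscosity sense. Since $Z(0)=0$, the strong maximum principle gives $Z\equiv0$. Hence $\nabla U=kU\nu$ and $U=e^{kx\cdot\nu}$, and the equation forces $k=\kappa$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:transport}]
We first choose constants $\gamma_1,\ell,\gamma_2,\gamma$, none of which depends on $\ep$ or $n$. Put $P:=\Lambda\,\nu\otimes\nu+\lambda(\Id-\nu\otimes\nu)$, and fix $\gamma_1\in(0,1)$ with $\kappa':=\kappa/\sqrt{1-\gamma_1}<\kappa+\xi$.

Suppose that $\ell$ is large and $a\ge(1-\gamma_1)P$ in $B_{2\ell}(x)\subset H$. In the variables $P^{-1/2}(\cdot-x)$, Lemma \ref{lem:barrier} applies with $\lambda_1=1-\gamma_1$, $\Lambda_1=\Lambda/\lambda$, and radii $\rho/\sqrt\Lambda$ and $2\ell/\sqrt\Lambda$. It gives $m(x+\ell\nu)\ge c\ell^{-C}e^{-\kappa'\ell}m(x)$, with $c,C$ independent of $\ell$. We fix $\ell\ge1$ so large that this implies
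\begin{equation}\label{eq:good}
m(x+\ell\nu)\ge e^{-(\kappa+\xi)\ell}m(x).
\end{equation}

If $\lambda\Id\le a\le\Lambda\Id$ and $a\nu\cdot\nu=\Lambda$, then $a\nu=\Lambda\nu$, and so $a\ge P$. By compactness, there is a $\gamma_2>0$ such that $a\ge(1-\gamma_1)P$ whenever $a$ realizes $\cM^+(X)$ and $|X-\kappa^2\nu\otimes\nu|\le\gamma_2$. By Lemma \ref{lem:rigid} and the compactness of $\cU$, there is a $\gamma>0$ such that
\[
U\in\cU,\quad\partial_\nu U(0)\ge\kappa-2\gamma\quad\Longrightarrow\quad\big|U^{-1}D^2U-\kappa^2\nu\otimes\nu\big|\le\gamma_2/2\ \text{ in }\overline{B_{3\ell}}.
\]

Now put $z_s:=z+s\nu$ and $\phi(s):=\log u^*(z_s)$ for $0\le s\le d_1:=d-\ep R$. We have $|z_s^*|\ge\tau+\ep R\ge R+\ep R/2$. By \eqref{eq:decay}, on balls of any fixed radius around $z_s$, the functions $u^*$ and $V(x^*)-b$ tend to $0$ as $n\to\infty$, uniformly in $s$, $\nu$ and $\tau$. By the Harnack inequality and the interior estimates, every sequence of functions $u^*(z_s+\cdot)/u^*(z_s)$ with $n\to\infty$ thus has a subsequence converging in $C^2_{\rm loc}$ to an element of $\cU$. Recall that $a$ realizes $\cM^+(D^2u^*)$. Hence, for large $n$, we have $\phi'\le\kappa+\ep$ on $[0,d_1]$, and
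\begin{equation}\label{eq:imp}
\phi'(s)\ge\kappa-\gamma\quad\Longrightarrow\quad a\ge(1-\gamma_1)P\ \text{ in }B_{3\ell}(z_s)\subset H.
\end{equation}

Next we estimate $\phi$ at the endpoints. Since $|z_{d_1}^*-\bar x|\le4\ep R$, \eqref{eq:lower} gives $\phi(d_1)\ge-C\ep R$. By \eqref{eq:decay}, there is an $r>0$, depending on $\ep$ but not on $n$, such that $V-f(u)/u\ge(1-\ep)^2b$ for $|x|\ge R+r$ and large $n$. By comparison, $u\le\delta e^{-(1-\ep)\kappa(|x|-R-r)}$ in that region. Since $|z^*|\ge2\tau-|z|$, this yields $\phi(0)\le-\kappa R+C\ep R$. As $d_1\le R$, we conclude that
\[
\int_0^{d_1}(\kappa+\ep-\phi')\,\rd s\le C\ep R.
\]
The integrand is nonnegative, so the set $\{\phi'<\kappa-\gamma\}$ has measure at most $C\ep R$.

Finally, consider the intervals $[j\ell,(j+1)\ell]\subset[0,d_1]$, $j=0,1,\dots$. If such an interval contains a point where $\phi'\ge\kappa-\gamma$, then by \eqref{eq:imp}, inequality \eqref{eq:good} holds at $x=z_{j\ell}$. The other intervals have total length at most $C\ep R$, and on each of them we use \eqref{eq:chain}. The last endpoint is within distance $2\ep R$ of $\bar z$, and we use \eqref{eq:chain} once more. Multiplying these inequalities gives \eqref{eq:transport}.
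\end{proof}

\end{document}
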